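\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\an}{\mathrm{an}}
\newcommand{\MA}{\operatorname{MA}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Adjunction for heights and energies of polarized fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
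\maketitle

\begin{abstract}
Let $L$ be a nef, relatively ample line bundle on a fibration $X\to C$ over a curve. S.-W. Zhang proved that the energy of relatively nef metrics on $L$ is bounded below at almost every realization, and conjectured that it is always bounded below. We prove this over $\BC$ and over every complete discretely valued field when $L$ is effective on its null subvarieties. On a surface it suffices that a multiple of $L$ have a nonzero section. In volume zero we compute the infimum by an adjunction formula. For an effective bundle on a surface over a number field, the formula identifies Zhang's canonical height with a sum of N\'eron--Tate heights. We also show that, in every characteristic, a nonarchimedean minimizer need not be a limit of nef model metrics.
\end{abstract}

\section*{Introduction}

Let $F$ be $\BC$ or a complete discretely valued field, and let $F^a$ be the completion of an algebraic closure of $F$. Let $f:X\to C$ be a surjective morphism of smooth geometrically integral projective $F$-varieties, with $\dim X=d\ge2$ and $\dim C=1$. Let $L$ be a nef, $f$-ample $\BQ$-line bundle, and let $\bar A$ be a semipositive polarization with $A^d=1$. The energy of \cite{Zh26} is
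\[
 \Psi_A(\phi_0,\phi)=-\int_{X^\an}(\phi-\phi_0)
 \Bigl(\sum_{i=0}^d(dd^c\phi)^i(dd^c\phi_0)^{d-i}-(d+1)L^dc_1(\bar A)^d\Bigr),
\]
where $\phi_0,\phi$ are the weights of continuous integrable metrics on $L$. A metric is \emph{strongly relatively nef} if it becomes semipositive after adding the pullback of a semipositive metric on an ample bundle on $C$. The infimum of the energy over these metrics equals its infimum over the larger space $\BH^+(L)$ of relatively nef metrics \cite[Lemma 2.1.2]{Zh26}.

From his height inequality, Zhang deduces that this infimum is finite at every place of a global field, and at almost every embedding of a finitely generated field. He conjectures that it is always finite \cite[Conjecture 2.1.3]{Zh26}. Our first result removes the exceptional set under a nonvanishing hypothesis. We call an integral subvariety $Z\subset X_{F^a}$ \emph{null} if $L^{\dim Z}\cdot Z=0$.

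\begin{maintheorem}\label{thm:A}
Suppose that every null subvariety of dimension at least two has an alteration on which either a positive multiple of $L$ has a nonzero section or $L$ has a continuous semipositive metric. Then
\[
 \inf_{\phi\in\BH^+(L)}\Psi_A(\phi_0,\phi)>-\infty.
\]
In particular, the conjecture holds on every surface with $\kappa(L)\ge0$.
\end{maintheorem}

On surfaces this includes all nef and big bundles, and all the non-semiample examples of \cite[Proposition 1.4.3]{Zh26}. No Diophantine condition is imposed on the points blown up, and $L$ need not carry a bounded semipositive metric. The classical lower bounds concern Hermitian metrics on semistable vector bundles \cite{Do85}, or assume that a smooth critical metric exists \cite{FLW}.

When $L^d=0$, we can compute the infimum. Let $V\to X$ be a finite morphism from an integral variety of dimension $k$ with null image, and let
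\[
 D(V,L)=-\langle L^{[k+1]}\rangle_V
\]
be the inverse Deligne pairing. Its \emph{envelope norm} is the supremum, possibly infinite, of the norms induced by the strongly relatively nef metrics on $L|_V$.

\begin{maintheorem}\label{thm:B}
Suppose that $L^d=0$, and let $s$ be a nonzero section of $mL$, with $m>0$. Over $F^a$, write $m^{-1}\operatorname{div}(s)=\sum_ia_iD_i$ and let $\widetilde D_i$ be the normalization of $D_i$. Then the isomorphism
\[
 D(X,L)\simeq\sum_ia_i\,D(\widetilde D_i,L)
\]
defined by $s$ is an isometry for the envelope norms.
\end{maintheorem}

On a curve, the envelope norm is induced by the flat metric. For a surface over a number field $K$, we obtain
\[
 \frac1{[K:\BQ]}\inf_{\bar L}\bigl(-\bar L^3\bigr)=2\sum_ia_i\,\widehat h_\Theta\bigl(L|_{\widetilde D_i}\bigr),
\]
where $\bar L$ runs over the relatively nef adelic metrics and $\widehat h_\Theta$ is the N\'eron--Tate height on the Jacobian (Corollary~\ref{cor:height}). The left side is the canonical height proposed in \cite[\S3.1]{Zh26}. For the plane blown up at nine points of a smooth cubic, it vanishes exactly when $L$ is semiample.

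For $L^d=0$, Conjecture 2.4.3 of \cite{Zh26} asserts that the minimizers of the energy are the semipositive metrics. Over a nonarchimedean field, semipositivity there means uniform approximation by nef model metrics on $L$ itself. In this form the conjecture is false.

\begin{maintheorem}\label{thm:C}
After a finite extension of any complete discretely valued field, there is a smooth fibration $f:X\to C$ with $d=3$ and a nef, $f$-ample line bundle $L$ with $L^3=0$, such that the energy attains its minimum on $\BH^+(L)$ and no positive multiple of $L$ has a nef model.
\end{maintheorem}

The minimizer is nef in the perturbative sense of Yuan--Zhang \cite{YZ26}. Over a number field, the same construction gives a nef adelic line bundle which is not strongly nef.

The proofs are local. We first show that replacing a relatively nef metric on an ample bundle by its semipositive envelope does not decrease its local self-intersection (Proposition~\ref{prop:key}). This takes the place of the one-sided torsion estimate in \cite{Zh26}. We then restrict the envelope on $L+tf^*N$ to the divisor of $s$, where $N$ is ample on $C$. The envelopes may be unbounded as $t\to0$, but their Monge--Amp\`ere measures are dominated by a fixed measure, and this controls the Green function of the divisor.

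We do not prove the boundedness conjecture in general. Our argument says nothing about a null subvariety with neither sections nor a semipositive metric, such as the plane blown up at sixteen very general points with the class $4H-\sum E_i$.

\paragraph*{Notation and conventions.}
We use additive notation for line bundles and identify a metric with its weight $\phi$, normalized so that $dd^c\phi$ is its first Chern form. All metrics are continuous. On a variety of dimension $k$ we put $\MA(\phi)=(dd^c\phi)^k$. We omit pullbacks from the notation.

A \emph{Fubini--Study metric} on $M$ has the form $\max_i(m^{-1}\log|s_i|+c_i)$, where the sections $s_i$ generate $mM$. On an ample bundle, the semipositive metrics are the uniform limits of such metrics \cite[\S7]{BE21}. A \emph{base metric} is the pullback of a semipositive metric on an ample $\BQ$-line bundle on $C$. The parameters $t,\delta,\epsilon$ are rational.

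\section{Envelopes}

Throughout this section the ground field is $\BC$ or any complete nontrivially valued nonarchimedean field. We recall the local intersection formulas, prove the continuity of envelopes that we need, and compare a relatively nef metric with its envelope.

\subsection{Local intersections}

Let $V$ be a geometrically integral projective variety of dimension $k$. For integrable metrics $\psi,\phi$ on one bundle and $\zeta$ on another, we put
\begin{align*}
 E_V(\psi,\phi)&=\sum_{i=0}^k\int_V(\psi-\phi)(dd^c\psi)^i(dd^c\phi)^{k-i},\\
 E_V(\psi,\phi;\zeta)&=\sum_{i=0}^{k-1}\int_V(\psi-\phi)(dd^c\psi)^i(dd^c\phi)^{k-1-i}\,dd^c\zeta.
\end{align*}
We extend $E$ linearly to cycles. By definition,
\begin{equation}\label{eq:split}
 E_V(\psi,\phi)=\int_V(\psi-\phi)\MA(\psi)+E_V(\psi,\phi;\phi).
\end{equation}
The following facts are standard; see \cite[\S8]{BE21} and \cite{YZ17}. The number $E_V$ is the change of weight on the Deligne pairing. It satisfies the cocycle identity and the projection formula, and it is invariant under extension of scalars. Mixed Monge--Amp\`ere measures are local, and they are continuous under uniform convergence of semipositive metrics. For a product $\Theta$ of $k-1$ semipositive forms, the quadratic form $-\int v\,dd^cv\wedge\Theta$ is nonnegative. Hence
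\begin{equation}\label{eq:concave}
 E_V(\psi,\phi)\le(k+1)\int_V(\psi-\phi)\MA(\phi)\qquad\text{for $\psi,\phi$ semipositive}.
\end{equation}

Let $s$ be a nonzero section of the $m$th power of the bundle carrying $\zeta$. Put $D=m^{-1}\operatorname{div}(s)$ and $g=\zeta-m^{-1}\log|s|$. By Chambert-Loir--Thuillier \cite{CLT09}, $g$ is integrable for every mixed measure and
\begin{equation}\label{eq:PL}
 E_V(\psi,\phi;\zeta)=E_D(\psi,\phi)+\int_Vg\,\bigl(\MA(\psi)-\MA(\phi)\bigr).
\end{equation}
In particular, $\int g\,\MA(\psi)$ is bounded on any uniformly bounded set of semipositive metrics $\psi$.

Suppose that $V$ maps to $C$, and let $\nu$ be a base metric. The product of the curvatures of two base metrics is zero. Therefore
\begin{equation}\label{eq:twist}
 E_V(\psi+t\nu,\phi+t\nu)=E_V(\psi,\phi)+(k+1)t\,E_V(\psi,\phi;\nu).
\end{equation}
For the same reason, $E_V(\psi,\phi;\nu)$ does not change when we add a base metric to both $\psi$ and $\phi$. It follows that
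\begin{equation}\label{eq:sign}
 E_V(\psi,\phi;\nu)\le0\qquad\text{for strongly relatively nef metrics }\psi\le\phi.
\end{equation}

\subsection{Continuity and orthogonality}

Let $V$ be smooth and let $\phi$ be a metric on an ample $\BQ$-line bundle $M$. The \emph{envelope} $P\phi$ is the supremum of the Fubini--Study metrics $\psi\le\phi$.

\begin{lemma}\label{lem:cont}
The envelope $P\phi$ is a continuous semipositive metric, and $\MA(P\phi)$ is supported on $\{P\phi=\phi\}$.
\end{lemma}

Over $\BC$ this is classical; see \cite{BB10}. In the nonarchimedean case, the second assertion follows from the first by Boucksom--Gubler--Martin \cite{BGM22}. The first was proved for discrete valuations of residue characteristic zero in \cite{BFJ16}, and under hypotheses on resolution of singularities in \cite{GJKM19,FGK25}. For trivial valuations, see \cite{FHX26}. Since we need all places, we give a direct proof. It uses a sup-convolution on projective space and an integration by parts in the manner of B\l ocki \cite{Bl03}.

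\begin{proof}
Assume that the field is nonarchimedean. The Fubini--Study minorants of $\phi$ form a directed family. By Dini's lemma, it suffices to show that $P\phi$ is continuous near a given point $x_0\in V^\an$.

\smallskip\noindent\emph{A smoothing operator.}
After replacing $M$ by a multiple, we choose a finite flat morphism $\pi:V\to\BP^k$ with $\pi^*\mathcal O(1)=M$ which is \'etale at $x_0$. We use the standard metric on $\mathcal O(1)$ to regard metrics on multiples of $M$ as functions. The diagonal is open in $V\times_{\BP^k}V$ near $(x_0,x_0)$. Thus there is a section $h$ of some $aM\boxtimes aM$ which is nonzero at $(x_0,x_0)$ and vanishes on the complement of the diagonal in $V\times_{\BP^k}V$. We scale it so that $|h|\le1$.

For $r<1$ in the value group, let $R_r\subset(V\times V)^\an$ be the compact set on which the chordal distance from $\pi(x)$ to $\pi(y)$ is at most $r$. For $0<\epsilon\le1$ and a Fubini--Study metric $\psi$, we put
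\[
 T\psi(x)=\max\bigl(\psi(y)+\epsilon\log|h(x,y)|\bigr),
\]
where the maximum is over the fiber of $R_r$ above $x$. The diagonal point gives
\begin{equation}\label{eq:Tlower}
 T\psi(x)\ge\psi(x)+\epsilon\log|h(x,x)|.
\end{equation}

We claim that the maximum of $T\psi$ and any constant is a Fubini--Study metric on $(1+2a\epsilon)M$. Since $T$ commutes with maxima, it is enough to treat one term $m^{-1}\log|\sigma|$, with $m\epsilon\in\BZ$. The scheme of triples $(\gamma,x,y)$ with $\pi(y)=\gamma\pi(x)$ is finite flat over $\mathrm{GL}_{k+1}\times V$. On it, $\gamma$ identifies the two pullbacks of $M$, isometrically when $\|\gamma-1\|\le r$. Let $c_j(\gamma,x)$ be the coefficients of the characteristic polynomial of $\sigma(y)h(x,y)^{m\epsilon}$. The maximum of the norm of this section above $(\gamma,x)$ is $\max_j|c_j(\gamma,x)|^{1/j}$. We write
\[
 c_j(\gamma,x)=(\det\gamma)^{-e}\sum_\alpha c_{j,\alpha}(x)(\gamma-1)^\alpha,\qquad c_{j,\alpha}\in H^0\bigl(V,jm(1+2a\epsilon)M\bigr).
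\]
The ball $\|\gamma-1\|\le r$ acts transitively on each chordal ball of radius $r$. The Gauss norm formula therefore gives the value $\max_{j,\alpha}(jm)^{-1}\log(r^{|\alpha|}|c_{j,\alpha}|)$ for this term of $T\psi$. This proves the claim.

On $\bigcap_rR_r=(V\times_{\BP^k}V)^\an$ we have $\phi(y)+\epsilon\log|h|<\phi(x)+\epsilon$. By compactness, we can fix $r$, depending on $\epsilon$, so that this holds on $R_r$. Then $\psi\le\phi$ implies $T\psi\le\phi+\epsilon$. Dividing $\max(T\psi,\min\phi)$ by $1+2a\epsilon$ gives a Fubini--Study metric on $M$, and so
\begin{equation}\label{eq:Tupper}
 T\psi\le P\phi+c\epsilon\qquad(\psi\le\phi),
\end{equation}
where $c$ depends only on $a$ and $\sup|\phi|$.

\smallskip\noindent\emph{From energy to uniform convergence.}
We choose Fubini--Study metrics $\min\phi\le\psi_j\le\phi$ such that $E_V(\psi_j,0)$ tends to its supremum over all minorants. Let $\chi$ be a Fubini--Study metric with $\psi_j\le\chi\le\phi$, and put $v=\chi-\psi_j$. Then $E_V(\chi,\psi_j)\to0$, uniformly in $\chi$.

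We fix $x$ and extend scalars to an algebraically closed field over which it is rational. Let $B$ be the ball of radius $r$ about $\pi(x)$. The maximum defining $T\chi(x)$ is attained on the Shilov boundary of $\pi^{-1}(B)$, which consists of the preimages of the Gauss point of $B$. The Fubini--Study metric
\[
 \rho(y)=\log\max\bigl(\operatorname{dist}(\pi(x),\pi(y)),r\bigr)
\]
takes values in $[\log r,0]$, and $\MA(\rho)$ has positive integral mass at each of these preimages. Hence
\[
 T\chi(x)\le T\psi_j(x)+\int v\,\MA(\rho).
\]
Put $b_i=\int v\,(dd^c\rho)^i(dd^c\psi_j)^{k-i}$ and $\Theta_i=(dd^c\rho)^i(dd^c\psi_j)^{k-1-i}$, where $dd^c$ still denotes the curvature of a metric. Since $v\ge0$, we have $b_0\le E_V(\chi,\psi_j)$ and $-\int v\,dd^cv\wedge\Theta_i\le b_i$. The Cauchy--Schwarz inequality gives
\[
 b_{i+1}-b_i=\int v\,dd^c(\rho-\psi_j)\wedge\Theta_i\le c_r\sqrt{b_i},
\]
with $c_r$ independent of $x$, $j$ and $\chi$. Thus $T\chi\le T\psi_j+\delta_j$, where $\delta_j\to0$ is independent of $\chi$. Together with \eqref{eq:Tlower} and \eqref{eq:Tupper}, this yields
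\[
 P\phi(x)+\epsilon\log|h(x,x)|-\delta_j\le T\psi_j(x)\le P\phi(x)+c\epsilon.
\]
On a neighborhood of $x_0$ where $|h(x,x)|$ is bounded away from zero, $P\phi$ is therefore a uniform limit of continuous functions.
\end{proof}

\subsection{Relatively nef metrics}

Let $V$ be smooth, with a morphism to $C$, and let $M$ be ample on $V$.

\begin{proposition}\label{prop:key}
Let $\phi$ be a metric on $M$ and $\nu$ a base metric such that $\phi+\nu$ is semipositive. Then
\[
 E_V(\phi,P\phi)\le0,\qquad \MA(P\phi)\le\MA(\phi+\nu).
\]
\end{proposition}
\begin{proof}
We put $\phi_t=\phi+t\nu$, $\psi_t=P\phi_t$ and $U(t)=E_V(\psi_t,\phi_t)$. Then $U(1)=0$, and we must show that $U(0)\ge0$. Since ampleness is open, the bounded function $\psi_t-\phi_t$ is also defined for some $t<0$. It is nondecreasing and concave in $t$, so it is uniformly Lipschitz for $t\in[0,1]$. For $0\le t<t+\delta\le1$, the function $v=\psi_{t+\delta}-\psi_t-\delta\nu$ thus satisfies
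\[
 0\le v\le\min(c\delta,\ \phi_t-\psi_t).
\]
By Lemma~\ref{lem:cont}, $v$ vanishes on the support of $\MA(\psi_t)$. Hence \eqref{eq:concave} gives
\[
 E_V(\psi_{t+\delta},\psi_t+\delta\nu)\le(k+1)k\,\delta\int v\,(dd^c\psi_t)^{k-1}dd^c\nu\le c'\delta^2.
\]
By \eqref{eq:twist} and \eqref{eq:sign}, we also have $E_V(\psi_t+\delta\nu,\phi_{t+\delta})\le U(t)$. The cocycle identity now gives $U(t+\delta)\le U(t)+c'\delta^2$. Subdividing $[0,1]$, we obtain $U(1)\le U(0)$.

For the second inequality, consider the semipositive metric $\max(P\phi+\delta,\phi)+\nu$. It equals $P\phi+\nu+\delta$ on a neighborhood of the support of $\MA(P\phi)$. By locality, its Monge--Amp\`ere measure dominates $\MA(P\phi)$. It converges uniformly to $\phi+\nu$ as $\delta\to0$.
\end{proof}

\begin{corollary}\label{cor:key}
Let $\phi\le\phi'$ be metrics on $M$, with $\phi$ strongly relatively nef. Then $E_V(\phi,P\phi')\le0$. This remains true when $\phi$ is defined over a complete extension of the field over which $P\phi'$ is formed.
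\end{corollary}
\begin{proof}
We have $E_V(\phi,P\phi)\le0$. Since $P\phi\le\phi'$, inequality \eqref{eq:concave} and Lemma~\ref{lem:cont} give
\[
 E_V(P\phi,P\phi')\le(k+1)\int(\phi'-P\phi')\MA(P\phi')=0.\qedhere
\]
\end{proof}

\section{Adjunction for energies}

We return to the fibration $f:X\to C$ of the introduction. We first bound the self-intersection of an envelope by its restriction to a divisor. Induction on the dimension then gives Theorem~\ref{thm:A}, and an extension argument gives the equality in Theorem~\ref{thm:B}.

We fix an ample bundle $N$ on $C$ with a Fubini--Study metric $\nu$. Since $L$ is nef and $f$-ample, $L+tN$ is ample for every $t>0$. By the cocycle identity we are free to choose the reference metric $\phi_0$, and we choose it so that $\phi_0+\nu$ is a Fubini--Study metric.

\subsection{Restriction to a divisor}\label{ss:restriction}

Let $V\to X$ be any morphism from a smooth geometrically integral projective variety of dimension $k\ge1$. Let $\eta$ be a Fubini--Study metric on an ample bundle $H$ on $V$. For $0<t<1$ and $\epsilon>0$, we put
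\[
 \phi_{t,\epsilon}=\phi_0+t\nu+\epsilon\eta,\qquad w_{t,\epsilon}=P\phi_{t,\epsilon}-\phi_{t,\epsilon},\qquad U_V(t,\epsilon)=E_V(P\phi_{t,\epsilon},\phi_{t,\epsilon}).
\]
When $V\to X$ is finite, we also allow $\epsilon=0$. For fixed $t$, the functions $w_{t,\epsilon}\le0$ are bounded independently of $\epsilon$, because $L+tN$ has a semipositive metric on $X$.

Suppose that $s$ is a nonzero section of $mL$ on $V$. We put $D=m^{-1}\operatorname{div}(s)$ and $g=\phi_0-m^{-1}\log|s|$.

\begin{lemma}\label{lem:restrict}
We have $\MA(P\phi_{t,\epsilon})\le\MA(\phi_0+\nu+\epsilon\eta)$ and
\[
 U_V(t,\epsilon)\le E_D(\phi_0+\epsilon\eta+w_{t,\epsilon},\ \phi_0+\epsilon\eta)+\int_Vg\,\bigl(\MA(P\phi_{t,\epsilon})-\MA(\phi_{t,\epsilon})\bigr).
\]
The second inequality holds up to an error $O_t(\epsilon)$ when $\epsilon>0$.
\end{lemma}
\begin{proof}
The first assertion is Proposition~\ref{prop:key} with the base metric $(1-t)\nu$. Write $\phi=\phi_{t,\epsilon}$ and $\psi=P\phi$. By \eqref{eq:split} and Lemma~\ref{lem:cont},
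\[
 U_V(t,\epsilon)=E_V(\psi,\phi;\phi_0)+t\,E_V(\psi,\phi;\nu)+\epsilon\,E_V(\psi,\phi;\eta).
\]
The second term is nonpositive by \eqref{eq:sign}. The third is $O_t(\epsilon)$, since $w_{t,\epsilon}$ is bounded and the measures have bounded total variation. We apply \eqref{eq:PL} to the first term. Finally, \eqref{eq:twist} and \eqref{eq:sign} on the components of $D$ give $E_D(\psi,\phi)\le E_D(\psi-t\nu,\phi-t\nu)$.
\end{proof}

\subsection{Lower bounds at every place}

We work over $F^a$. On an alteration the bundle $L$ is no longer relatively ample, so the induction must allow a small perturbation.

Let $V\to X$ be a morphism from an integral projective variety. We call a uniformly bounded sequence of continuous functions $w_j\le0$ on $V^\an$ \emph{admissible} if the metrics
\[
 \phi_0+w_j+\nu'+\epsilon_j\eta
\]
are semipositive for some base metric $\nu'$, some Fubini--Study metric $\eta$ on a semiample bundle, and some positive $\epsilon_j\to0$. Admissibility is preserved by pullback. We may always enlarge $\eta$ so that its bundle is ample. For an admissible sequence, multilinearity gives
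\begin{equation}\label{eq:perturb}
 E_V(\phi_{t,\epsilon_j}+w_j,\phi_{t,\epsilon_j})=E_V(\phi_0+w_j,\phi_0)+O(t+\epsilon_j)\qquad(0\le t<1).
\end{equation}

\begin{proposition}\label{prop:induction}
Under the hypothesis of Theorem~\ref{thm:A}, for every $V\to X$ there is a constant $c_V$ such that every admissible sequence satisfies
\[
 \limsup_jE_V(\phi_0+w_j,\phi_0)\le c_V.
\]
\end{proposition}
\begin{proof}
We use induction on $\dim V$, taking $c_V=0$ for a point. Let $Z$ be the image of $V$. If $\dim Z\le1$, then $L$ has a semipositive metric on the normalization of $Z$. In degree zero this is the flat metric, which is a rational model metric in the nonarchimedean case. If $Z$ is not null, then $L|_Z$ is big and a multiple has a nonzero section. The remaining case is covered by the hypothesis. By de Jong's theorem \cite{dJ96} and the projection formula, we may therefore assume that $V$ is smooth, and that either $L|_V$ has a semipositive metric or a multiple has a nonzero section.

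Suppose first that $\phi_*$ is a semipositive metric on $L|_V$, normalized so that $\phi_*\ge\phi_0$. Corollary~\ref{cor:key} gives
\[
 E_V(\phi_{t,\epsilon_j}+w_j,\phi_{t,\epsilon_j})\le E_V(\phi_*+t\nu+\epsilon_j\eta,\phi_{t,\epsilon_j}).
\]
We let $j\to\infty$ and then $t\to0$. By \eqref{eq:perturb}, we may take $c_V=E_V(\phi_*,\phi_0)$.

Suppose next that there is a section, and write $D=\sum_ia_iD_i$ as in Section~\ref{ss:restriction}. Corollary~\ref{cor:key} gives
\[
 E_V(\phi_{t,\epsilon_j}+w_j,\phi_{t,\epsilon_j})\le U_V(t,\epsilon_j).
\]
For fixed $t$, the sequence $w_{t,\epsilon_j}$ is admissible, and so is its restriction to each $D_i$. By Lemma~\ref{lem:restrict}, equation \eqref{eq:perturb} and the induction hypothesis,
\[
 \limsup_jU_V(t,\epsilon_j)\le\sum_ia_ic_{D_i}+\int_V|g|\,\MA(\phi_0+\nu)-\int_Vg\,\MA(\phi_0+t\nu).
\]
The right side does not depend on the sequence $(w_j)$, and it has a finite limit as $t\to0$. By \eqref{eq:perturb}, this limit is a suitable $c_V$.
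\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
It suffices to bound the energy of a strongly relatively nef metric $\phi$ over $F^a$. We have
\[
 \Psi_A(\phi_0,\phi)=-E_X(\phi,\phi_0)+(d+1)L^d\int(\phi-\phi_0)\,c_1(\bar A)^d.
\]
Put $\chi=P(\phi+\nu)-\nu\le\phi$. Proposition~\ref{prop:key}, with \eqref{eq:twist} and \eqref{eq:sign}, gives $E_X(\chi,\phi)\ge0$. Since $L^d\ge0$, we obtain $\Psi_A(\phi_0,\phi)\ge\Psi_A(\phi_0,\chi)$.

The energy is unchanged by adding a constant, so we may assume that $\sup(\chi-\phi_0)=0$. The constant sequence $\chi-\phi_0$ is admissible, whence $E_X(\chi,\phi_0)\le c_X$. Moreover, $\chi+\nu$ is semipositive on the fixed ample bundle $L+N$. The submean value inequality \cite{BJ25} therefore bounds $\int(\chi-\phi_0)\,c_1(\bar A)^d$ below, independently of $\chi$.

On a surface, the only subvariety to which the hypothesis applies is $X$ itself. This proves the last assertion.
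\end{proof}

\subsection{The adjunction formula}

We now assume that $L^d=0$. For $V\to X$ finite with null image, we put
\[
 \sigma(V)=\sup_\phi E_V(\phi,\phi_0),
\]
where $\phi$ runs over the strongly relatively nef metrics on $L|_V$. Adding a constant to $\phi$ does not change $E_V(\phi,\phi_0)$. The infimum of $\Psi_A(\phi_0,\cdot)$ is $-\sigma(X)$, and the envelope norm on $D(V,L)$ is $e^{\sigma(V)}$ times the norm induced by $\phi_0$. We write
\[
 U(t)=U_X(t,0),\qquad\chi_t=P(\phi_0+t\nu)-t\nu.
\]

\begin{lemma}\label{lem:limit}
We have $\sigma(X_{F^a})=\sigma(X)=\lim_{t\to0}U(t)=\lim_{t\to0}E_X(\chi_t,\phi_0)$.
\end{lemma}
\begin{proof}
By \eqref{eq:twist} and \eqref{eq:sign},
\[
 U(t)\le E_X(\chi_t,\phi_0)\le\sigma(X)\le\sigma(X_{F^a}).
\]
Conversely, let $\phi\le\phi_0$ be strongly relatively nef over $F^a$. Corollary~\ref{cor:key} gives $E_X(\phi+t\nu,\phi_0+t\nu)\le U(t)$. Letting $t\to0$, we obtain $\sigma(X_{F^a})\le\liminf U(t)$.
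\end{proof}

We may thus work over $F^a$. Let $s$ and $D=\sum_ia_iD_i$ be as in Theorem~\ref{thm:B}. Since $L$ is nef and $L^{d-1}\cdot D=0$, every $D_i$ is null. Metrics on the $\widetilde D_i$ need not glue to a metric on $D$. The next lemma shows that this has no effect on the supremum.

\begin{lemma}\label{lem:extension}
Let $\phi_i$ be a strongly relatively nef metric on $L|_{\widetilde D_i}$ for each $i$. There are strongly relatively nef metrics $\phi^{(l)}$ on $X$ such that
\[
 E_{\widetilde D_i}(\phi^{(l)},\phi_0)\longrightarrow E_{\widetilde D_i}(\phi_i,\phi_0)\qquad\text{for every }i.
\]
\end{lemma}
\begin{proof}
We choose one base metric $\nu'$ for which $\psi_0=\phi_0+\nu'$ and all $\psi_i=\phi_i+\nu'$ are semipositive. They are metrics on an ample bundle $M$. By uniform approximation and the addition of constants, we may assume that
\[
 \psi_i=q^{-1}\max_\alpha\log|\sigma_{i\alpha}|\ge\psi_0,\qquad\sigma_{i\alpha}\in H^0(\widetilde D_i,qM).
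\]
For some $b$, there are sections $\tau_i\in H^0(X,bM)$ such that $\tau_i$ vanishes on $D_j$ for $j\ne i$ and restricts to a nonzero section of the conductor on $D_i$. We scale $\tau_i$ so that $g_i=\psi_i-b^{-1}\log|\tau_i|\ge0$ on $\widetilde D_i$.

The section $\tau_i\sigma_{i\alpha}^l$ descends to $D_i$. For large $l$, it lifts to a section $\sigma_{i\alpha l}$ on $X$ by Serre vanishing. We put
\[
 \psi^{(l)}=\max\Bigl(\psi_0,\ \frac1{ql+2b}\max_{i,\alpha}\log|\tau_i\sigma_{i\alpha l}|\Bigr),\qquad\phi^{(l)}=\psi^{(l)}-\nu'.
\]
The metric $\psi^{(l)}$ is semipositive. On $\widetilde D_i$ it equals $\max(\psi_0,\psi_i-\delta_lg_i)$, where $\delta_l=2b/(ql+2b)$. Thus it is uniformly bounded there, and $0\le\phi_i-\phi^{(l)}\le\delta_lg_i$. Expanding the mixed measures, we obtain
\[
 \bigl|E_{\widetilde D_i}(\phi_i,\phi^{(l)})\bigr|\le c\,\delta_l\int_{\widetilde D_i}g_i\,\MA(\psi_i+\psi^{(l)}+\nu'),
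\]
where $c$ depends only on $d$. The integral is bounded by \eqref{eq:PL}, and $\delta_l\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $g=\phi_0-m^{-1}\log|s|$. Under the isomorphism defined by $s$, the weight that $\phi_0$ induces on $\langle L^{[d+1]}\rangle_X$ exceeds the weight that it induces on $\langle L^{[d]}\rangle_D$ by $\int g\,\MA(\phi_0)$. We must therefore prove
\begin{equation}\label{eq:adjunction}
 \sigma(X)=\sum_ia_i\,\sigma(\widetilde D_i)-\int_Xg\,\MA(\phi_0).
\end{equation}

\smallskip\noindent\emph{The upper bound.}
By Lemma~\ref{lem:restrict} with $\epsilon=0$,
\[
 U(t)\le E_D(\chi_t,\phi_0)+\int g\,\MA(\chi_t+t\nu)-\int g\,\MA(\phi_0+t\nu).
\]
The first term is at most $\sum_ia_i\sigma(\widetilde D_i)$. The positive measures $\MA(\chi_t+t\nu)$ have mass $(L+tN)^d$, which tends to zero. They are dominated by the fixed measure $\MA(\phi_0+\nu)$, for which $g$ is integrable. Hence the second term tends to zero. Lemma~\ref{lem:limit} now bounds $\sigma(X)$ by the right side of \eqref{eq:adjunction}.

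\smallskip\noindent\emph{The lower bound.}
Let $\phi$ be strongly relatively nef on $X$, and put $g_\phi=\phi-m^{-1}\log|s|$. For $R>0$, the metric
\[
 \phi_R=\max\bigl(\phi-R,\ m^{-1}\log|s|\bigr)
\]
is strongly relatively nef. By \eqref{eq:split} and \eqref{eq:PL},
\[
 E_X(\phi_R,\phi_0)=E_D(\phi_R,\phi_0)+\int\max(g_\phi-R,0)\,\MA(\phi_R)-\int g\,\MA(\phi_0).
\]
We have $\phi_R=\phi-R$ on the open set $\{g_\phi>R\}$, which contains $D$. Thus the first term is $E_D(\phi,\phi_0)$. By locality, the second term is $\int\max(g_\phi-R,0)\MA(\phi)$, which tends to zero as $R\to\infty$. Consequently
\[
 \sigma(X)\ge E_D(\phi,\phi_0)-\int g\,\MA(\phi_0).
\]
Applying this to the metrics of Lemma~\ref{lem:extension} completes the proof.
\end{proof}

\section{Heights and minimizers}

We sum the adjunction formula over the places of a number field to compute canonical heights. We then prove Theorem~\ref{thm:C}, using abelian surfaces over a complete curve.

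\subsection{Canonical heights of surfaces}

Let $f:X\to C$ and $L$ be defined over a number field $K$, with $d=2$ and $L^2=0$. Suppose that $L$ is $\BQ$-linearly equivalent to an effective divisor $\sum_ia_iD_i$. We enlarge $K$ so that the $D_i$ are geometrically integral. The bundle $N_i=L|_{\widetilde D_i}$ has degree zero. If $\bar N_i$ denotes its flat adelic metric, the theorem of Faltings and Hriljac \cite{Fa84,Hr85} gives $-\bar N_i^2=2[K:\BQ]\,\widehat h_\Theta(N_i)$.

\begin{corollary}\label{cor:height}
As $\bar L$ runs over the relatively nef adelic metrics on $L$,
\[
 \inf_{\bar L}\bigl(-\bar L^3\bigr)=2[K:\BQ]\sum_ia_i\,\widehat h_\Theta(N_i).
\]
\end{corollary}
\begin{proof}
Let $\bar L_0$ be a strongly relatively nef reference defined by Fubini--Study metrics over $K$. We include the weight of each place in the local terms. If $\phi_{i,v}$ is the flat metric on $N_i$ at $v$, then
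\[
 E_{\widetilde D_i}(\phi_{i,v}+u,\phi_{i,v})=\int u\,dd^cu\le0.
\]
Thus $\phi_{i,v}$ attains $\sigma_v(\widetilde D_i)$, and \eqref{eq:adjunction} becomes
\[
 \sigma_v(X)=\sum_ia_i\,E_{\widetilde D_i}(\phi_{i,v},\phi_{0,v})-\int g_v\,\MA(\phi_{0,v}).
\]
The right side vanishes at almost all places. By the induction formula for arithmetic intersections, its sum over $v$ is $\sum_ia_i\bar N_i^2-\bar L_0^3$.

On the other hand, $\bar L^3-\bar L_0^3=\sum_vE_X(\phi_v,\phi_{0,v})$, and each term is at most $\sigma_v(X)$. By Lemma~\ref{lem:limit}, the bound is approached by the metrics $\chi_t$. These are defined over $K_v$, and at a real place they are invariant under conjugation. We insert them at the finitely many places with $\sigma_v(X)\ne0$. The resulting adelic metric is strongly relatively nef by \cite[Lemma 2.3.2]{Zh26}. Hence $\sup\bar L^3=\sum_ia_i\bar N_i^2$.
\end{proof}

\begin{example}
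Let $B$ be a smooth very ample curve on a surface $Y$, and let $P_1,\ldots,P_n$ be distinct points of $B(K)$, where $n=B^2$. Let $L$ be the class of the strict transform of $B$ on the fibration obtained by blowing up these points and the base locus of a pencil, as in \cite[Proposition 1.4.3]{Zh26}. Its canonical height is
\[
 2\,\widehat h_\Theta\bigl(B|_B-P_1-\cdots-P_n\bigr).
\]
For nine points on a plane cubic, this vanishes if and only if $L$ is semiample, by \cite[Proposition 1.4.4]{Zh26}.
\end{example}

\subsection{Abelian schemes}

Let $F$ be a complete discretely valued field, which we may replace by a finite extension.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{The fibration.}
We choose an integer $n_0\ge3$ and a prime $\ell\nmid n_0$, both invertible in the residue field. Let $\mathcal M$ be the moduli space of principally polarized abelian surfaces with symplectic level $n_0$ structure. It is a smooth geometrically connected threefold. Its minimal compactification is projective with boundary of dimension one, and its geometric $\ell$-adic monodromy is $\mathrm{Sp}_4(\BZ_\ell)$ \cite[Chapters IV and V]{FC90}. The Frattini subgroup of $\mathrm{Sp}_4(\BZ_\ell)$ is open. Hence there is an $e$ such that no proper closed subgroup surjects onto $\mathrm{Sp}_4(\BZ/\ell^e)$.

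Let $c\in\mathcal M(F)$ represent the square of a Tate curve. In a projective embedding of the compactification, we intersect two general quadrics through $c$. By Bertini's theorems \cite{Jo83}, we obtain a smooth complete curve $C\subset\mathcal M$ over which the level $\ell^e$ cover stays geometrically connected. Thus the geometric monodromy over $C$ is $\mathrm{Sp}_4(\BZ_\ell)$.

Let $f:X\to C$ be the universal abelian scheme, and let $L$ be a symmetric, rigidified, $f$-ample line bundle. Then $[2]^*L=4L$. Since $[2]$ has degree $16$, we have $L^3=0$.

\smallskip\noindent\emph{The minimizer.}
We choose a metric $\phi_0$ on $L$ and a base metric $\nu$ with $\phi_0+\nu$ semipositive. The metrics $\phi_j=4^{-j}[2^j]^*\phi_0$ converge uniformly to the canonical metric $\phi_*$, and $\phi_j+4^{-j}\nu$ is semipositive. Thus $L$ is nef, and $\phi_*+t\nu$ is semipositive for every $t>0$; compare \cite[\S6.1]{YZ26}. In particular, $\phi_*\in\BH^+(L)$.

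If $\phi\le\phi_*$ is strongly relatively nef, Corollary~\ref{cor:key} gives $E_X(\phi+t\nu,\phi_*+t\nu)\le0$. Letting $t\to0$, we see that $\phi_*$ minimizes the energy.

\smallskip\noindent\emph{Absence of nef models.}
Suppose that $\phi$ is a nef rational model metric on $L$, and put $u=\phi-\phi_*$. We work over $F^a$. Let $T_n\subset X$ be the curve of points of exact order $\ell^n$. It is smooth, and it is connected because the monodromy is transitive on primitive vectors. The bundle $L$ has degree zero on $T_n$, and both metrics have nonnegative curvature there. Hence both curvatures vanish, and $u$ has a constant value $u_n$ on $T_n$.

We write $X_c^\an=\BG_m^{2,\an}/q^{\BZ^2}$. For $a\in\mathbb R^2$, let $\xi_a$ be the image of the Gauss point of $\{|z_i|=|q|^{a_i}\}$. Fix $a\in\BZ[1/\ell]^2$, and use $\ell$-power roots of $q$ to choose a torsion point $q^a$ of $X_c$ of $\ell$-power order. Every neighborhood of $\xi_a$ contains all points $zq^a$ for which $|z_i|=1$ and the reduction of $z$ lies outside some fixed curve in the residue torus. Such a curve contains $O(\ell^n)$ points of $\mu_{\ell^n}^2$, whereas at least $\frac34\ell^{2n}$ points have exact order $\ell^n$. The neighborhood therefore meets $T_n$ for all large $n$. It follows that $u(\xi_a)=\lim_nu_n$. By continuity, $u(\xi_a)$ is independent of $a\in\mathbb R^2$.

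Let $\theta$ be a nonzero section of $L|_{X_c}$. For the model metric $\phi$, the logarithm of the norm of $\theta$ at $\xi_a$ is a piecewise affine function of $a$. For the canonical metric, it is the sum of a piecewise affine function and a definite quadratic form \cite[\S3]{Gu07}. Their difference cannot be constant. This contradiction proves the theorem.
\end{proof}

\begin{remark}
The construction can be made over a number field, taking for $c$ the square of an elliptic curve with a place of multiplicative reduction. The canonical adelic metric on $L$ is nef by \cite[\S6.1]{YZ26}. It is not strongly nef, since no multiple of $L$ has a nef model at that place.
\end{remark}

\end{document}
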